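\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Eigenfunctions of Small Support\\ in Paley Graphs of Square Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be an odd prime power. A nonprincipal eigenfunction of the Paley
graph $P(q^2)$ is nonzero on at least $q+1$ vertices, and the description
of the eigenfunctions attaining this bound has been posed as an open
problem. We classify all eigenfunctions whose support has fewer than
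$3q/2$ vertices. Each is a multiple of the alternating function on a
circle, except for one projective class with $q=9$, which is supported on
the twelve vertices of an icosahedron. For prime $q\ge5$ we show that the
second smallest support has size exactly $2q-2$. In characteristic at least
$5$, no eigenfunction with values in $\{0,\pm1\}$ has support size strictly
between $q+1$ and $2q-4$.
\end{abstract}

\section{Introduction}\label{intro}

Let $q$ be a power of an odd prime $p$, and put $m=(q+1)/2$. We write
$\F=\F_{q^2}$ and $\bar x=x^q$. The quadratic character of $\F$ is denoted by
$\chi$, with $\chi(0)=0$, and the subgroup of order $n$ of $\F^*$ by $\mu_n$.
The \emph{Paley graph} $P(q^2)$ has vertex set $\F$, with $x$ adjacent to
$y$ when $\chi(x-y)=1$. Its nonprincipal eigenvalues are $(\eps q-1)/2$,
where $\eps=\pm1$. In this paper an \emph{eigenfunction of sign $\eps$} is a
nonzero real eigenvector for the eigenvalue $(\eps q-1)/2$, that is, a nonzero
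function $f\colon\F\to\mathbb R$ with
\begin{equation}\label{eigen}
 \sum_{y\in\F}\chi(x-y)f(y)=\eps qf(x)\qquad(x\in\F).
\end{equation}

The minimum support problem asks how few nonzero values an eigenfunction of
a graph can have, and which eigenfunctions are extremal. For $P(q^2)$, the
weight-distribution bound of Krotov, Mogilnykh, and Potapov \cite{KMP} reads
\begin{equation}\label{wdb}
 |\supp f|\ge q+1.
\end{equation}
Goryainov, Kabanov, Shalaginov, and Valyuzhenich \cite{GKSV} showed that
\eqref{wdb} is sharp for both signs. Their examples are supported on the
\emph{circles} $a+b\mu_{q+1}$, where $a\in\F$ and $b\in\F^*$, and are given by
\begin{equation}\label{circle}
 \gamma_{a,b}(a+bu)=u^m\in\{1,-1\}\qquad(u\in\mu_{q+1}),
\end{equation}
with $\gamma_{a,b}=0$ elsewhere. We call these the \emph{circle functions}.
The characterization of all eigenfunctions attaining \eqref{wdb} is listed
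among the open problems in the survey of Sotnikova and Valyuzhenich
\cite{SV}. We solve this problem for every $q$, and we carry the
classification up to support size $3q/2$.

\subsection{Prior results and the open problem}

A \emph{line} is a set $a+\F_qb$ with $b\ne0$. Every element of $\F_q$ is a
square in $\F$, so a line has a well-defined \emph{sign} $\chi(b)$, and
there are $m$ parallel classes of each sign. Blokhuis \cite{Blokhuis} proved
that every clique of size $q$ in $P(q^2)$ is a line. This had been conjectured
by van Lint and MacWilliams \cite{LM} in their study of the words of minimum
weight in generalized quadratic residue codes.

An eigenfunction of sign $-1$ attaining \eqref{wdb} corresponds to an
induced subgraph $K_{m,m}$ of $P(q^2)$. The two parts and the $m$ directions
joining them form a dual $3$-net. Blokhuis, Korchm\'aros, and Mazzocca
\cite{BKM} place the two parts of such a net on a conic when its order does
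not exceed the characteristic, which here means that $q$ is prime.
Goryainov, Shalaginov, and Yip \cite{GSY} extended the construction
\eqref{circle} to generalized Paley graphs.

The projective symmetry recalled below links the two questions. If a point
of the support is moved to infinity, the case of equality in \eqref{wdb}
can be reduced to Blokhuis's theorem. Above the minimum no such reduction is
available, because the support no longer gives a clique and the values of
$f$ are not known in advance. We know of no earlier result that excludes any
support size above $q+1$ for general $q$. If $L$ and $L'$ are distinct
intersecting lines of sign $\eps$, then
\begin{equation}\label{twolines}
 \ind_L-\ind_{L'}
\end{equation}
is an eigenfunction of sign $\eps$ with support size $2q-2$. Thus the sizes
in question lie between $q+1$ and $2q-2$.

\subsection{The classification}

We first describe the equivalence used for the exceptional case. Let
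$\PP=\F\cup\{\infty\}$, and represent $x\in\F$ by the vector $(x,1)$ and
$\infty$ by $(1,0)$. A function $f\colon\PP\to\mathbb R$ is extended to
$\F^2\setminus\{0\}$ by $f(\lambda v)=\chi(\lambda)f(v)$. The Paley
conference matrix $\mathsf C$ acts by
\[
 (\mathsf Cf)(u)=\sum_{v\in\PP}\chi(\det(u,v))f(v).
\]
It is symmetric and satisfies $\mathsf C^2=q^2\mathsf I$. Let $V_\eps$ be its
eigenspace for $\eps q$. Summing \eqref{eigen} over $x$ gives
$\sum_xf(x)=0$. Hence the eigenfunctions of sign $\eps$ are exactly the
nonzero $f\in V_\eps$ with $f(\infty)=0$.

For $M\in\mathrm{GL}_2(\F)$, the map $f\mapsto f\circ M$ permutes the values of
$f$ on $\PP$ up to sign, and
\begin{equation}\label{action}
 f\in V_\eps\quad\Longrightarrow\quad f\circ M\in V_{\eps\chi(\det M)}.
\end{equation}
This is the usual action on extended quadratic residue codes \cite{LM}.
The nonzero multiples of the functions $f\circ M$ are called
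\emph{projectively equivalent} to $f$. For $q=9$, fix $i\in\F_9$ with
$i^2=-1$ and define the \emph{icosahedral function}
\begin{equation}\label{ico}
 f_*=\ind_{\mu_5\cup i\mu_5}-\ind_{\{0,\infty\}}.
\end{equation}
The name is explained in Appendix~\ref{app}.

\begin{theorem}\label{main}
Let $q$ be an odd prime power and let $f$ be an eigenfunction of $P(q^2)$ of
sign $\eps$. Then $|\supp f|<3q/2$ if and only if $f$ is one of the functionsin Table~\ref{total}.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Eigenfunctions with support size less than $3q/2$.}\label{total}
\begin{tabular}{@{}lll@{}}
\toprule
Range&Support size&Normal form of $f$\\
\midrule
every odd $q$&$q+1$&$\lambda\gamma_{a,b}$, where $\lambda\ne0$ and $\chi(b)=(-1)^m\eps$\\[2pt]
$q=9$&$12$&projectively equivalent to $f_*$\\
\bottomrule
\end{tabular}
\end{table}

Both rows occur for both signs. The first row answers the question from
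\cite{SV}.

\begin{corollary}\label{minimum}
For each sign, $P(q^2)$ has exactly $q^2(q-1)/2$ eigenfunctions of minimum
support up to scalars. They are the circle functions of that sign, and they
form a single orbit under the automorphism group. The vertex set of every
induced $K_{m,m}$ is a circle.
\end{corollary}

In two situations the gap extends to, or almost to, the size of the
example \eqref{twolines}.

\begin{theorem}\label{wide}
Let $f$ be an eigenfunction of $P(q^2)$ that is not a multiple of a circle
function.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $q$ is prime, then $|\supp f|\ge2q-2$. This is sharp for $q\ge5$.
\item If $p\ge5$ and $f$ takes its values in $\{0,\pm1\}$, then
$|\supp f|\ge2q-4$.
\end{enumerate}
\end{theorem}

The second smallest support size is therefore $2q-2$ for prime $q\ge5$, and
$12$ for $q=9$. For composite $q\ge25$ we do not determine it: our results
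place it between $(3q+1)/2$ and $2q-2$.

\subsection{Proof strategy}

Subsection~\ref{linesums} rewrites the eigenvalue equation as a condition on
line sums. A counting argument then shows that an eigenfunction of small
support $T$ has constant absolute value on $T$. Its support size is
$q+1+2\nu$, where $\nu$ is the degree of a regular graph of ``negative pairs''
on $T$.

Subsection~\ref{taylor} passes to the root polynomial $N$ of $T$. Near each of
its roots, $N$ agrees to high order with a linear factor times a square. The
proof of this congruence combines R\'edei's polynomial \cite{Redei} with
inversion, as Blokhuis \cite{Blokhuis} did for cliques. The congruences force
a block of Hasse derivatives of $N$ to vanish. Consequently all the local
squares are specializations of one polynomial in two variables of small
degree. The discriminant of this polynomial has too many zeros unless
$\nu=0$ or $(q,\nu)=(9,1)$, as we show in Subsection~\ref{discriminant}.

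Section~\ref{classification} deduces Theorem~\ref{main}, without using
Blokhuis's theorem, and proves Theorem~\ref{wide}. For prime $q$ we reduce
modulo $p$ and use a Cayley--Bacharach argument. For values in $\{0,\pm1\}$ we
also use the congruences at points outside $T$, and we apply the
Riemann--Hurwitz formula to a Newton map. Appendix~\ref{app} contains the
finite calculation for $q=9$.

\section{Structural and polynomial framework}\label{framework}

Throughout the paper, $T$ is the support of the function under discussion
and $s=|T|$. Congruences between rational functions modulo a power of $X-x$
are taken in $\F[[X-x]]$. We write $\deg_X$ for the degree in $X$, and $H_X$
for the partial derivative of $H$ in $X$.

\subsection{Line sums, circles, and absolute values}\label{linesums}

\begin{lemma}\label{linelemma}
A function $f\colon\PP\to\mathbb R$ belongs to $V_\eps$ if and only if
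\[
 \sum_{y\in L}f(y)=\eps f(\infty)
\]
for every line $L$ of sign $-\eps$.
\end{lemma}
\begin{proof}
Put $\kappa=\eps f(\infty)$, and suppose that these line sums all equal
$\kappa$. Summing over a parallel class gives $\sum_{y\in\F}f(y)=q\kappa$,
which is the eigenvalue equation at $\infty$. Let $x\in\F$. The points $y$
with $\chi(x-y)=-\eps$ lie on $m$ lines through $x$, so their values add up
to $m(\kappa-f(x))$. Therefore
\[
 (\mathsf Cf)(x)=f(\infty)+\eps\bigl(q\kappa-f(x)\bigr)
 -2\eps m\bigl(\kappa-f(x)\bigr)=\eps qf(x).
\]
For the converse, let $L$ have sign $-\eps$. Every line of sign $\eps$ meets
$L$ once, so $\ind_L-\eps\ind_{\{\infty\}}\in V_{-\eps}$ by the first part.
This function is orthogonal to $V_\eps$, which is the required identity.
\end{proof}

For distinct $u,v\in\mu_{q+1}$ we have $(u-v)^{q-1}=-1/(uv)$. Taking $m$-th
powers gives
\begin{equation}\label{circlesigns}
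 \chi(x-y)=(-1)^m\chi(b)\,\gamma_{a,b}(x)\gamma_{a,b}(y)
 \qquad(x\ne y,\ \ x,y\in a+b\mu_{q+1}).
\end{equation}
Thus the Rayleigh quotient of $\mathsf C$ at $\gamma_{a,b}$ is
$(-1)^m\chi(b)q$. Since the eigenvalues of $\mathsf C$ are $\pm q$, it follows
that $\gamma_{a,b}$ is an eigenfunction of sign $(-1)^m\chi(b)$.

Two distinct circles have at most two common points. Indeed, the difference
of their equations $(x-a)^{q+1}=b^{q+1}$ defines a line or the empty set, and
a line meets a circle at most twice. We shall recognize circles by their root
polynomials.

\begin{lemma}\label{hermitian}
If $X^{q+1}+\alpha X^q+\beta X+\delta\in\F[X]$ has $q+1$ distinct roots in
$\F$, then these roots form a circle.
\end{lemma}
\begin{proof}
After a translation we may assume $\alpha=0$. Each root satisfies
$x\bar x+\beta x+\delta=0$. Subtracting the conjugate equation gives
$\beta x-\bar\beta x^q+\delta-\bar\delta=0$. This has $q+1$ solutions, so
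$\beta=0$. The roots are distinct, so $\delta\ne0$ and they form a coset of
$\mu_{q+1}$.
\end{proof}

\begin{lemma}\label{modulus}
Let $0\ne f\in V_\eps$. If $s<3m$, then $|f|$ is constant on $T$.
\end{lemma}
\begin{proof}
Let $x\in T$. Move $x$ to $\infty$ by \eqref{action}, and apply
Lemma~\ref{linelemma} to one parallel class. This partitions $T\setminus\{x\}$
into $q$ nonempty blocks, each of which satisfies a relation
\begin{equation}\label{block}
 |f(x)|=\sum_{y\text{ in the block}}\pm|f(y)|.
\end{equation}
At least $2q-(s-1)$ blocks are singletons, and on these $|f(y)|=|f(x)|$. Every
level set of $|f|$ on $T$ therefore has at least $2q+2-s>m$ elements. In
particular there are at most two level sets.

Suppose that there are two, with values $a_1<a_2$, and choose $x$ with
$|f(x)|=a_1$. Since $a_1$ is not an integer multiple of $a_2$, each block in
\eqref{block} contains a point of the first level set. That set has at least
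$q+1=2m$ elements. Hence $s>3m$, a contradiction.
\end{proof}

Now let $0\ne f\in V_\eps$ take its values in $\{0,\pm1\}$. For distinct
$x,y\in T$ put
\[
 g(x,y)=\eps f(x)f(y)\chi(\det(x,y))\in\{1,-1\},
\]
and call $\{x,y\}$ a \emph{negative pair} if $g(x,y)=-1$. For $x,y\in\F$ the
determinant is $x-y$. By \eqref{action}, negative pairs are preserved by
projective equivalence. The eigenvalue equation says that $\sum_yg(x,y)=q$.
Hence every point of $T$ lies in the same number $\nu$ of negative pairs, and
\begin{equation}\label{size}
 s=q+1+2\nu.
\end{equation}

\begin{lemma}\label{nuzeroform}
If $\nu=0$ and $T$ is a circle $a+b\mu_{q+1}$, then $f=\pm\gamma_{a,b}$.
\end{lemma}
\begin{proof}
Put $h=f\gamma_{a,b}$. By \eqref{circlesigns}, the product $h(x)h(y)$ has the
same value for all distinct $x,y\in T$. As $|T|\ge3$, the function $h$ is
constant on $T$.
\end{proof}

\subsection{Local congruences and the truncated Taylor polynomial}\label{taylor}

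\begin{lemma}\label{contact}
Let $f\in V_\eps$ be integer-valued. Then
\begin{equation}\label{atinfinity}
 \prod_{z\in\F}(1-zZ)^{f(z)}\equiv1\pmod{Z^m},
\end{equation}
and, for every $x\in\F$,
\begin{equation}\label{atx}
 \prod_{y\in\F\setminus\{x\}}
 \left(\frac{X-y}{x-y}\right)^{\chi(x-y)f(y)}\equiv1\pmod{(X-x)^m}.
\end{equation}
\end{lemma}
\begin{proof}
Expand
\[
 \prod_{z\in\F}\bigl(1-(z-Y\bar z)Z\bigr)^{f(z)}=\sum_{j\ge0}\sigma_j(Y)Z^j,
 \qquad\deg\sigma_j\le j.
\]
Let $\chi(b)=-\eps$ and put $Y=b/\bar b$. The $\F_q$-linear map
$z\mapsto z-Y\bar z$ has kernel $\F_qb$ and image $\F_qw$ for some $w\ne0$. By
Lemma~\ref{linelemma}, the sum of $f$ on each nonempty fiber is
$\kappa=\eps f(\infty)$. The product thus specializes to
\[
 \prod_{\lambda\in\F_q}(1-\lambda wZ)^\kappa=\bigl(1-(wZ)^{q-1}\bigr)^\kappa.
\]
The $m$ parallel classes of sign $-\eps$ give $m$ distinct values of $Y$. For
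$1\le j<m$ we have $j<q-1$, so $\sigma_j$ vanishes at all of them and is the
zero polynomial. Setting $Y=0$ proves \eqref{atinfinity}.

Apply \eqref{atinfinity} to $f\circ M$, where
$M=\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)$. The value of
$f\circ M$ at $z=1/(x-y)$ is $\chi(x-y)f(y)$. With $Z=x-X$ we have
$1-zZ=(X-y)/(x-y)$, and \eqref{atx} follows.
\end{proof}

For the rest of this section, $f$ is an eigenfunction of $P(q^2)$ with values
in $\{0,\pm1\}$, so $T\subseteq\F$. Put $n=2\nu+1=s-q$ and
\[
 N(X)=\prod_{y\in T}(X-y),\qquad
 G_x(X)=\prod_{y:\,g(x,y)=-1}(X-y)\quad(x\in T).
\]
Each $G_x$ is squarefree of degree $\nu$. Raising \eqref{atx} to the power
$\eps f(x)=\pm1$ gives constants $c_x\in\F^*$ with
\begin{equation}\label{localsquare}
 N(X)\equiv c_x(X-x)G_x(X)^2\pmod{(X-x)^{m+1}}\qquad(x\in T).
\end{equation}

The next proposition puts the right-hand sides of \eqref{localsquare} into one
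algebraic family. The passage from vanishing Hasse derivatives to a relation
with $\rho$-th powers as coefficients is familiar from the theory of
nonclassical linear systems; see Garcia and Voloch \cite{GV}.

\begin{proposition}\label{family}
Suppose that $n<m$, and let $\rho$ be the least power of $p$ greater than
$m-n$. There is $H\in\F[X,Z]$ with $\deg_XH=n$ and $\deg_ZH\le q/\rho$ such that
\begin{align}
 H(X,X^\rho)&=N(X),\label{diagonal}\\
 H(X,x^\rho)&=c_x(X-x)G_x(X)^2\qquad(x\in T).\label{fibers}
\end{align}
\end{proposition}
\begin{proof}
Note that $p\le\rho\le q$. Write $N(X)=\sum_jN^{[j]}(Y)(X-Y)^j$, where
$N^{[j]}$ is the $j$-th Hasse derivative, and set
\[
 A(X,Y)=\sum_{j=0}^nN^{[j]}(Y)(X-Y)^j.
\]
The right-hand side of \eqref{localsquare} has degree $n<m$. Hence it equals
$A(X,x)$, and $N^{[j]}(x)=0$ for $n<j\le m$ and $x\in T$. These derivatives
have degree less than $s$, so they vanish identically. Consequently
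\[
 (X-Y)^{m+1}\mid N(X)-A(X,Y).
\]
Let $1\le l\le m-n$. By the Leibniz rule, the $l$-th Hasse derivative of $A$
in $Y$ is divisible by $(X-Y)^{m+1-l}$. Its degree in $X$ is at most
$n<m+1-l$, so it is zero. Taking $l=1,p,\ldots,\rho/p$ and using Lucas's
theorem, we see that every exponent of $Y$ in $A$ is divisible by $\rho$. Write
$A(X,Y)=H(X,Y^\rho)$. Then \eqref{diagonal} and \eqref{fibers} hold, and
$\deg_XH=n$.

It remains to prove $\deg_YA\le q$. For $i\le n$ and $i<e\le s$, the monomial
$X^e$ contributes to the coefficient of $X^iY^{e-i}$ with the factor
\[
 \sum_{j=i}^n(-1)^{j-i}\binom ej\binom ji
 =(-1)^{n-i}\binom ei\binom{e-i-1}{n-i}.
\]
If $e-i>q$, then $e-i-1=q+r$ with $0\le r<n-i<q$. The last binomial
coefficient is then divisible by $p$, again by Lucas's theorem.
\end{proof}

\subsection{Elimination by the discriminant}\label{discriminant}

We use a standard property of discriminants. Let $H\in\F[X,Z]$ have degree
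$d\ge1$ in $X$, with leading coefficient $a(Z)$. Form the Sylvester matrix of
$H$ and $H_X$, with formal degrees $d$ and $d-1$, and let $D_H(Z)$ be its
determinant divided by $a(Z)$. Then $D_H$ is a polynomial and
\begin{equation}\label{discdegree}
 \deg D_H\le(2d-2)\deg_ZH.
\end{equation}
It is zero exactly when $H$ and $H_X$ have a common factor of positive degree
in $X$. Moreover, for $z\in\F$ and $0\ne G\in\F[X]$,
\begin{equation}\label{discorder}
 a(z)\ne0,\quad G(X)^2\mid H(X,z)\quad\Longrightarrow\quad
 (Z-z)^{\deg G}\mid D_H(Z).
\end{equation}
Indeed, $G$ divides both $H(X,z)$ and $H_X(X,z)$, so the Sylvester matrix at
$z$ has corank at least $\deg G$.

\begin{proposition}\label{elimination}
If $s<3q/2$, then either $\nu=0$ and $T$ is a circle, or $q=9$ and $\nu=1$.
\end{proposition}
\begin{proof}
The hypothesis gives $n<m$, so Proposition~\ref{family} applies. Suppose first
that $\nu=0$. Then $m-n=(q-1)/2\ge q/p$, and hence $\rho=q$. Thus $H$ has degree
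at most one in each variable. By \eqref{diagonal} and Lemma~\ref{hermitian},
$T$ is a circle.

Now let $\nu\ge1$. We claim that $D_H\ne0$. Otherwise $H$ and $H_X$ have a
common factor $K\in\F[X,Z]$ with $\deg_XK\ge1$. For a nonzero polynomial $P$, put
$w(P)=\deg_XP+\rho\deg_ZP$. This quantity is additive on products, and
$\deg P(X,X^\rho)\le w(P)$. Equality holds for $H$, since
$w(H)\le n+q=\deg N$. It therefore holds for $K$, so $K(X,X^\rho)$ is
nonconstant. This polynomial divides both $N=H(X,X^\rho)$ and
$N'=H_X(X,X^\rho)$, which is impossible because $N$ is squarefree.

By \eqref{fibers} and \eqref{discorder}, $D_H$ vanishes to order at least $\nu$
at each of the $s$ distinct points $x^\rho$, $x\in T$. Since $2n-2=4\nu$,
inequality \eqref{discdegree} gives $\nu s\le4\nu q/\rho$. Thus
\[
 \rho(q+n)\le4q.
\]
This forces $\rho=p=3$ and $3\le n\le q/3$. The definition of $\rho$ then gives
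$m-2\le n\le q/3$, so $q\le9$. Hence $q=9$ and $n=3$.
\end{proof}

\section{Classification of small eigenfunctions}\label{classification}

We first treat supports of size less than $3q/2$ for all $q$. The two wider
gaps of Theorem~\ref{wide} are then proved separately.

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{main}]
The functions in Table~\ref{total} have support size less than $3q/2$.
Conversely, suppose that $s<3q/2$. By Lemma~\ref{modulus} we may scale $f$ to
have values in $\{0,\pm1\}$, and Proposition~\ref{elimination} applies. In its
first alternative, Lemma~\ref{nuzeroform} gives $f=\pm\gamma_{a,b}$, and the
sign of $\gamma_{a,b}$ was computed after \eqref{circlesigns}. In its second
alternative, Lemma~\ref{nine} shows that $f$ is projectively equivalent to
$f_*$.
\end{proof}

Lemma~\ref{nine} also shows that $f_*\in V_{-1}$. By \eqref{action}, its
support can be moved away from $\infty$ with either sign. Thus the second row
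of the table does occur.

\begin{proof}[Proof of Corollary~\ref{minimum}]
A circle determines its center $a$ and the coset $b\mu_{q+1}$. The character
$\chi$ is trivial on $\mu_{q+1}$, so $(q-1)/2$ of the $q-1$ cosets give each
sign. The automorphisms $x\mapsto c^2x+d$ are transitive on the circles of one
sign. Finally, let $T_0$ and $T_1$ be the parts of an induced $K_{m,m}$. The
Rayleigh quotient of $\mathsf C$ at $\ind_{T_0}-\ind_{T_1}$ is $-q$. This
function is therefore an eigenfunction with support size $q+1$.
\end{proof}

\subsection{The prime case}

In this subsection $q=p$ and $k=(p-1)/2$. A \emph{relation} is a function
$c\colon\F\to\F_p$ such that
\[
 \sum_{y\in\F}c(y)y^i\bar y^{\,j}=0\qquad(0\le i,j\le k).
\]
The reduction modulo $p$ of an integer-valued eigenfunction is a relation. To
see this, note that $\chi(z)=(z\bar z)^k$ in $\F$. By \eqref{eigen}, the
polynomial
\[
 \sum_yc(y)(X-y)^k(X^p-\bar y)^k
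\]
vanishes on $\F$. Its degree is less than $p^2$, so it is zero. Its
coefficients are nonzero multiples of the sums above.

The following lemma is of Cayley--Bacharach type. Compare the results of Ellia
and Peskine \cite{EP} for points in the plane.

\begin{lemma}\label{cb}
The support of a nonzero relation is a circle or has at least $4k$ elements.
\end{lemma}
\begin{proof}
Let $c$ be a nonzero relation, put $S=\{(y,\bar y):c(y)\ne0\}$, and suppose that
$|S|<4k$. We work on $\mathbf P^1\times\mathbf P^1$ over an algebraic closure of
$\F$. Since $|S|<(k+1)^2$, some nonzero polynomial $F(X,Y)$ of bidegree
$(a,b)$, with $a,b\le k$, vanishes on $S$. Choose it so that no proper divisor
vanishes on $S$.

Let $F_1$ be an irreducible factor of $F$, of bidegree $(a_1,b_1)$, and let $C$
be the integral curve that it defines. The set $S_1$ of points of $S$ at which
$F/F_1\ne0$ is a nonempty subset of $C$. We claim that
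\begin{equation}\label{private}
 |S_1|\ge a_1(k-b+2)+b_1(k-a+2).
\end{equation}
Put $\mathcal L=\mathcal O_C(k-a+a_1,k-b+b_1)$. Because
$H^1(\mathcal O(k-a,k-b))=0$ on $\mathbf P^1\times\mathbf P^1$, every section
of $\mathcal L$ is the restriction of a polynomial $P$ of that bidegree.
Applying the relation $c$ to $P\,F/F_1$ shows that $S_1$ imposes dependent
conditions on $H^0(\mathcal L)$. Hence $H^1(\mathcal I_{S_1}\mathcal L)\ne0$. By
Serre duality \cite[Section III.7]{Hartshorne}, there is a nonzero map
\[
 \mathcal I_{S_1}\mathcal L\longrightarrow\omega_C=\mathcal O_C(a_1-2,b_1-2).
\]
It is injective, since both sheaves are torsion-free of rank one. Comparing
Euler characteristics gives $|S_1|\ge\deg\mathcal L-\deg\omega_C$, which is
\eqref{private}.

The sets $S_1$ for different factors are disjoint. Summing \eqref{private}
gives
\[
 |S|\ge\phi(a,b):=(a+b)(k+2)-2ab.
\]
A horizontal or vertical line contains at most one point of $S$, whereas the
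right-hand side of \eqref{private} is at least $2$. So every factor has
$a_1,b_1\ge1$.

The function $\phi$ is affine in each variable, and
\[
 \phi(2,2)=\phi(k,k)=4k,\qquad\phi(2,k)=\phi(k,2)=k^2+4\ge4k.
\]
Therefore $\min\{a,b\}=1$, and $F$ is irreducible. By symmetry let $a=1$. Then
$\phi(1,b)=(b+1)k+2<4k$, so $b\le2$.

Suppose that $b=2$, so that $k\ge2$. Raise the coefficients of $F$ to the
$p$-th power and interchange the variables. This gives an irreducible
polynomial of bidegree $(2,1)$ that also vanishes on $S$. B\'ezout's theorem
yields $|S|\le5<\phi(1,2)$, a contradiction. Hence $a=b=1$ and
$|S|\ge\phi(1,1)=p+1$. The nonzero polynomial $F(X,X^p)$ has degree at most
$p+1$, so it is a scalar multiple of the root polynomial of $\supp c$.
Lemma~\ref{hermitian} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wide}\textup{(i)}]
Let $f$ be an eigenfunction of sign $\eps$ with $s<2p-2=4k$. Let $\Lambda$ be
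the lattice of integer-valued members of $V_\eps$ supported in $T$. Since
$\mathsf C$ is an integer matrix, $f$ lies in the real span of $\Lambda$.
Reduction modulo $p$ embeds $\Lambda/p\Lambda$ in the space $R$ of relations
supported in $T$.

By Lemma~\ref{cb}, the support of every nonzero member of $R$ is a circle. Two
distinct circles cover at least $2p$ points, so these supports all equal one
circle $a+b\mu_{p+1}$. Two independent members of $R$ would have a nonzero
combination vanishing at a point of this circle. Thus $\dim R=1$, and $R$ is
spanned by the reduction of $\gamma_{a,b}$.

It follows that $\Lambda=\mathbb Zf_0$, where
$f_0\equiv\lambda\gamma_{a,b}\pmod p$ and $p\nmid\lambda$. Then
$\langle f_0,\gamma_{a,b}\rangle\equiv\lambda(p+1)\not\equiv0\pmod p$, so
$\gamma_{a,b}\notin V_{-\eps}$. Hence $\gamma_{a,b}\in\Lambda$, and $f$ is a
multiple of $\gamma_{a,b}$.

For sharpness, the function \eqref{twolines} is an eigenfunction by
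Lemma~\ref{linelemma}, and $2p-2>p+1$ when $p\ge5$.
\end{proof}

\subsection{Functions with values in \texorpdfstring{$\{0,\pm1\}$}{\{0,1,-1\}}}

Let $f$ be an eigenfunction with values in $\{0,\pm1\}$, and keep the notation
$\nu$, $N$, $G_x$ of Section~\ref{framework}. When $s>3q/2$,
Proposition~\ref{family} no longer applies. We replace it by using
\eqref{atx} at all $q^2$ points of $\F$.

\begin{lemma}\label{interpolation}
Suppose that $1\le\nu\le m-4$. There is $E\in\F[X,Z]$, of degree at most $\nu$
in each variable, such that $E(X,\bar x)$ is a nonzero scalar multiple of $G_x$
for every $x\in T$.
\end{lemma}
\begin{proof}
Here $s/2=m+\nu<q$. Define $B\in\F[X,Z]$ by $B(X,X^q)=N(X)^m$ and $\deg_XB<q$.
Then $\deg_ZB\le\lfloor ms/q\rfloor=s/2$. For $x\in\F$, the polynomial
$B(X,\bar x)$ is the remainder of $N^m$ modulo $(X-x)^q$. We compute these
remainders, using $P^{q+1}\equiv P(x)^qP\pmod{(X-x)^q}$ for $P\in\F[X]$.

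Let $x\in T$. Divide \eqref{localsquare} by $X-x$, take the $m$-th power, and
multiply by $(X-x)^m$. Since $2m>q$, this gives
\begin{equation}\label{inside}
 B(X,\bar x)=c'_x(X-x)^mG_x(X),\qquad c'_x\ne0.
\end{equation}

Let $x\notin T$. By \eqref{eigen}, the nonzero exponents in \eqref{atx} are
equally divided between $1$ and $-1$. So $N=N(x)P_xQ_x$, where $P_x$ and $Q_x$
have degree $s/2$, take the value $1$ at $x$, and satisfy
$P_x-Q_x=2(X-x)^mU_x$ for a polynomial $U_x$. With $R_x=(P_x+Q_x)/2$, we obtain
\begin{equation}\label{outside}
 R_x^2-N/N(x)=(X-x)^{q+1}U_x^2,\qquad B(X,\bar x)=N(x)^mR_x(X).
\end{equation}
All $q^2$ remainders have degree at most $s/2$. Hence $\deg_XB\le s/2$.

Let $\bar N$ be obtained from $N$ by conjugating the coefficients, and put
\[
 W(X,Z)=B(X,Z)^2-N(X)\bar N(Z).
\]
This has degree at most $s$ in each variable. By \eqref{inside} and
\eqref{outside}, every $W(X,\bar x)$ is a constant times $(X-x)^{q+1}$ times a
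square. Since $W(X,X^q)=0$, we can write $W=(X^q-Z)W_1$. Then
$W_1(x,\bar x)=0$ for all $x\in\F$, so $W_1(Z^q,Z)$ vanishes on $\F$. Its degree
is at most $q(2\nu+1)+s<q^2$, so it is zero. Thus
\[
 W=(X^q-Z)(X-Z^q)W_2,\qquad\deg_XW_2,\ \deg_ZW_2\le2\nu.
\]
For every $x\in\F$, the polynomial $W_2(X,\bar x)$ is a constant times a square.
For $x\in T$ it is a nonzero scalar multiple of $G_x^2$, so it has the full
degree $2\nu$.

Write $W_2=c(Z)E^2K$, where $K$ is a product of distinct irreducible
polynomials of positive degree in $X$. Suppose that $d=\deg_XK>0$. No
irreducible factor of $K$ lies in $\F[X^p,Z]$, for such a factor would give a
root of $G_x^2$ of multiplicity at least $p\ge3$. Therefore $D_K\ne0$. For at
least $q^2-2\nu$ values $z\in\F$, the leading coefficient of $W_2$ does not
vanish, and $K(X,z)$ is a constant times a square of degree $d$. Now
\eqref{discdegree} and \eqref{discorder} give
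\[
 (q^2-2\nu)d/2\le(2d-2)\,2\nu.
\]
This implies $q^2<10\nu$, which is false because $\nu\le(q-7)/2$. Hence
$W_2=c(Z)E^2$, and $E$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wide}\textup{(ii)}]
By part (i) we may assume that $q$ is composite, so $q\ge25$. Suppose that
$s<2q-4$. Then \eqref{size} and Theorem~\ref{main} give $1\le\nu\le m-4$. Take
$E$ from Lemma~\ref{interpolation}, and put
\[
 E_0(X)=E(X,X^q),\qquad\psi=\frac N{E_0^2},\qquad\theta=X-\frac\psi{\psi'}.
\]
We have $\deg E_0\le2m\nu$ and $E_0\equiv E(X,\bar x)\pmod{(X-x)^q}$. For
$x\in T$, congruence \eqref{localsquare} shows that $\psi$ is congruent to a
nonzero scalar multiple of $X-x$ modulo $(X-x)^{m+1}$. Hence
\begin{equation}\label{newton}
 \theta\equiv x\pmod{(X-x)^{m+1}}\qquad(x\in T).
\end{equation}
In particular, $\theta$ is nonconstant.

Let $S$ be the set of roots of $E_0$, in an algebraic closure, whose
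multiplicity is not divisible by $p$, and let $r=|S|$. The function
$\psi'/\psi$ vanishes at infinity and has simple poles exactly on $T\cup S$. So
$\deg\theta\le s+r$, and $\theta$ fixes every point of $S$. Write
$\theta(X)=\theta_0(X^\rho)$, where $\rho$ is a power of $p$ and $\theta_0$ is
separable. By \eqref{newton}, $\theta_0$ has ramification index at least
$(m+1)/\rho$ at $s$ points. The Riemann--Hurwitz formula gives
\begin{equation}\label{rh}
 s(m-1-\rho)<2r.
\end{equation}

\emph{The case $\rho=1$.} Substituting $s=2(m+\nu)$ and $r\le2m\nu$ in
\eqref{rh} gives $m(m-2)<\nu(m+2)$. This contradicts $\nu\le m-4$.

\emph{The case $1<\rho<q$.} If $z\in S$ has multiplicity $e$, then
$0=\theta'(z)=1+1/(2e)$. So $p\mid2e+1$, and $e\ge2$ because $p\ge5$. Hence
$r\le m\nu<ms/4$. As $\rho\le q/5$, inequality \eqref{rh} gives $m/2<1+q/5$. This
means $q<15$, a contradiction.

\emph{The case $q\mid\rho$.} Write $\theta(X)=\theta_1(X^q)$ and put
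$\delta=\deg\theta_1$. The numerator of $E(\theta_1(Z),Z)$ has degree at most
$\nu(\delta+1)$. It vanishes at $z^q$ for $z\in S$, but not at $\bar x$ for
$x\in T$. Thus $r\le\nu(\delta+1)$. Combining this with $q\delta\le s+r$ and
$\nu\le(q-7)/2$, we get
\[
 \delta\le\frac{q+1+3\nu}{q-\nu}<5.
\]
For $x\in T$ we have $\theta_1(\bar x)=x$. Conjugating the coefficients gives a
rational function $\bar\theta_1$ with $\bar\theta_1(x)=\bar x$. So
$\theta_1\circ\bar\theta_1$ has degree $\delta^2\le16$ and at least $s>17$ fixed
points. It is therefore the identity, and $\delta=1$. But then $\theta$ has
degree $q$ and at most $q+1$ fixed points, which contradicts $s\ge q+3$.
\end{proof}

\appendix
\section{Finite check for \texorpdfstring{$q=9$}{q=9}}\label{app}

Let $q=9$, let $\zeta$ generate $\mu_5$, and put $\varphi=\zeta+\zeta^{-1}$. Then
$\bar\zeta=\zeta^{-1}$ and $\varphi^2+\varphi=1$. It follows that $\varphi\in\F_9$
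and $\varphi^4=-1$, so $\varphi$ generates $\F_9^*$. The five lines of sign $1$
through $0$ are the lines $\F_9\zeta^j$.

The two choices of $i=\pm\varphi^2$ in \eqref{ico} give functions that differ by a
dilation. After a further dilation, the support becomes
\[
 \{0,\infty\}\cup(\zeta+\zeta^4)\mu_5\cup(\zeta^2+\zeta^3)\mu_5.
\]
This is the classical vertex set of the icosahedron on the Riemann sphere,
reduced to characteristic $3$.

\begin{lemma}\label{nine}
The function $f_*$ belongs to $V_{-1}$. Every $f\in V_\eps$ with values in
$\{0,\pm1\}$ and $\nu=1$ is projectively equivalent to $f_*$.
\end{lemma}
\begin{proof}
For $b\in\F_9\setminus\{0,1\}$, put
$f_b=\ind_{\mu_5\cup b\mu_5}-\ind_{\{0,\infty\}}$. We first determine when
$f_b\in V_{-1}$. By Lemma~\ref{linelemma} and the invariance of $f_b$ under
$\mu_5$, this holds exactly when every line parallel to $\F_9$ has sum $1$. The
line $\F_9$ itself has sum $1+1-1=1$. The other eight lines are the nonzero
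fibers of the map $z\mapsto(z-\bar z)/(\zeta-\bar\zeta)$ onto $\F_9$. This map sends
the remaining eight points of $\mu_5\cup b\mu_5$ to
\[
 \pm1,\quad\pm\varphi,\quad\pm b,\quad\pm b\varphi.
\]
These elements are distinct exactly when $b=\pm\varphi^2$. Thus $f_b\in V_{-1}$ if
and only if $b^2=-1$.

Now let $f$ have $\nu=1$, so that $s=12$. By \eqref{action} we may assume that
$\eps=-1$, that $\{0,\infty\}$ is a negative pair, and that $f(\infty)=-1$. Put
$T^*=T\setminus\{0,\infty\}$. Since $g(\infty,y)=f(y)$, we have $f(0)=-1$ and $f=1$
on $T^*$. Since $g(0,y)=1$ for $y\in T^*$, we also have $\chi=1$ on $T^*$.
Congruence \eqref{atinfinity}, and congruence \eqref{atx} at $x=0$, now give
\[
 \prod_{y\in T^*}(1-yX)\equiv\prod_{y\in T^*}(1-X/y)\equiv1\pmod{X^5}.
\]
The root polynomial of $T^*$ therefore has the form $X^{10}+\alpha X^5+\beta$, so
$T^*$ is a union of two cosets of $\mu_5$. The line $\F_9$ has sum $1$, so it
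contains exactly two points of $T^*$. After a dilation by an element of
$\F_9^*$, these points are $1$ and $b$. Then $f=f_b$, and the first paragraph
gives $b^2=-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Blokhuis}
A. Blokhuis, On subsets of $GF(q^2)$ with square differences,
\emph{Indag. Math.} 46 (1984), 369--372.

\bibitem{BKM}
A. Blokhuis, G. Korchm\'aros, and F. Mazzocca, On the structure of $3$-nets
embedded in a projective plane, \emph{J. Combin. Theory Ser. A} 118 (2011),
1228--1238.

\bibitem{EP}
Ph. Ellia and Ch. Peskine, Groupes de points de $\mathbf P^2$: caract\`ere et
position uniforme, in \emph{Algebraic Geometry (L'Aquila, 1988)}, Lecture Notes
in Math. 1417, Springer, 1990, 111--116.

\bibitem{GV}
A. Garcia and J. F. Voloch, Wronskians and linear independence in fields of
prime characteristic, \emph{Manuscripta Math.} 59 (1987), 457--469.

\bibitem{GKSV}
S. Goryainov, V. V. Kabanov, L. Shalaginov, and A. Valyuzhenich, On
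eigenfunctions and maximal cliques of Paley graphs of square order,
\emph{Finite Fields Appl.} 52 (2018), 361--369.

\bibitem{GSY}
S. Goryainov, L. Shalaginov, and C. H. Yip, On eigenfunctions and maximal
cliques of generalised Paley graphs of square order,
\emph{Finite Fields Appl.} 87 (2023), 102150.

\bibitem{Hartshorne}
R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{KMP}
D. S. Krotov, I. Yu. Mogilnykh, and V. N. Potapov, To the theory of $q$-ary
Steiner and other-type trades, \emph{Discrete Math.} 339 (2016), 1150--1157.

\bibitem{LM}
J. H. van Lint and F. J. MacWilliams, Generalized quadratic residue codes,
\emph{IEEE Trans. Inform. Theory} 24 (1978), 730--737.

\bibitem{Redei}
L. R\'edei, \emph{L\"uckenhafte Polynome \"uber endlichen K\"orpern},
Birkh\"auser, 1970.

\bibitem{SV}
E. Sotnikova and A. Valyuzhenich, Minimum supports of eigenfunctions of
graphs: a survey, \emph{Art Discrete Appl. Math.} 4 (2021), \#P2.09.

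\end{thebibliography}
\end{document}
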